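# Cremer points carry a continuum of conformal measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quadratic polynomial with a Cremer cycle has a continuum of mutually singular, non-atomic, ergodic conformal measures at every exponent above the minimal one. For a generic rotation number this also happens at the minimal exponent. Thomsen's conformal action therefore has a phase transition into a continuum of gauge-invariant pure phases. The main step is a local theorem for every Cremer point of every rational map. It rests on an a priori bound for renormalization obtained by counting attracting cycles.

## 1. Introduction

Let $R$ be a rational map of degree at least 2, with Julia set $J$. A probability measure $m$ on $J$ is *$\beta$-conformal* if
$$m(R(A))=\int_A|R'|^\beta\,dm \tag{1}$$
for every Borel set $A$ on which $R$ is injective. Derivatives of rational maps are measured in the spherical metric.

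Sullivan [Su] proved that such measures exist. By work of Denker–Urbański and Przytycki, the minimal exponent $\delta(R)\in(0,2]$ is the supremum of the dimensions of hyperbolic subsets of $J$. It is also the supremum of the dimensions of ergodic invariant measures of positive entropy; see [PU].

Thomsen [Th] showed that non-atomic $\beta$-conformal measures correspond to the non-atomic $\beta$-KMS states of the *conformal action* on a groupoid algebra $C_r^*(G_J)$. He computed the KMS states for Collet–Eckmann quadratic polynomials and remarked that conformal measures remain mysterious in general. The basic question in both languages is: **how many ergodic conformal measures can there be for one exponent?**

### Previous results

In every case known to me in which the question was settled, the number is finite.

* Hyperbolic maps have exactly one conformal measure [Su].
* Geometrically finite maps [Mc], and Collet–Eckmann and suitably summable maps [GS], have exactly one non-atomic conformal measure. The other ergodic ones sit on backward orbits of critical or parabolic points.
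* Real quadratic polynomials, and finitely renormalizable quadratic polynomials without indifferent cycles, have at most one conformal measure per exponent [Pr]. See [AL] for Feigenbaum maps.
* Any rational map has at most one conformal measure carried by its conical set [DMNU, Mc].

A *Cremer cycle* is an irrationally indifferent cycle in $J$. For quadratic Cremer fixed points of high type, the only *invariant* probability measure on the postcritical set is the Dirac mass [AC].

I know of no earlier example of a rational map with infinitely many ergodic conformal measures of one exponent on its Julia set.

### New results

**Theorem A.** *Let $R$ be any quadratic polynomial with a Cremer cycle.*

1. *For every $\beta>\delta(R)$, and for $\beta=2$, there are $2^{\aleph_0}$ mutually singular, non-atomic, ergodic $\beta$-conformal measures on $J$.*
2. *For $\beta>0$, the conformal action has a $\beta$-KMS state if and only if $\beta\ge\delta(R)$. For $\beta$ as in part 1, it has $2^{\aleph_0}$ extremal $\beta$-KMS states that are fixed by every automorphism coming from a continuous homomorphism $G_J\to\mathbb T$.*
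3. *For a residual set of $\alpha\in\mathbb R$, the map $e^{2\pi i\alpha}z+z^2$ satisfies the conclusion of part 1 at every exponent for which a conformal measure exists, including the minimal one.*

The automorphisms in part 2 include the gauge action and the symmetry that is broken in [Th]. So these phases do not arise by breaking those symmetries.

Theorem A follows from two results valid in every degree.

**Theorem B.** *Let $z_0$ be a Cremer fixed point of a rational map $f$, let $U$ be a neighbourhood of $z_0$, and let $\beta>1$. There are $2^{\aleph_0}$ mutually singular non-atomic probability measures $\mu$ with the following properties. The support $K$ of $\mu$ lies in $U\cap J(f)$, the map $f:K\to K$ is a homeomorphism, $\mu$ is ergodic for it, and (1) holds for $(f,\mu)$ and all Borel sets $A\subset K$.*

**Theorem C.** *Let $\mathcal O$ be a Cremer cycle of a rational map $R$, and put $P=\overline{\bigcup_{n\ge0}R^n(\operatorname{Crit}R)}$. Suppose that*
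$$P\cap R^{-1}(\mathcal O)\subset\mathcal O. \tag{H}$$
*Then the conclusion of Theorem A(1) holds for every $\beta>\max(1,\delta(R))$. It also holds for $\beta=2$ if $J\ne\hat{\mathbb C}$.*

The proofs of Theorems B and C use only classical tools. To verify (H) for quadratic polynomials we use one deep result, for which my source is a preprint.

**Mother hedgehog theorem (Dudko–Lyubich [DL]).** *A quadratic polynomial with an irrationally indifferent fixed point has a compact invariant set that contains the critical point and on which the polynomial is a homeomorphism.*

We need only injectivity on the closure of the critical orbit. For rotation numbers of high type this was obtained earlier from Inou–Shishikura theory; see [Ch].

I do not classify all conformal measures, and I do not count them when $\beta=\delta(R)<2$.

### Method and credit

We renormalize as in Douady–Ghys and Yoccoz [Yo], but we renormalize a whole holomorphic family of perturbations. A bound on the number of attracting cycles passes to every level. A Wiman–Valiron argument, in Macintyre's form, turns this bound into a uniform doubling estimate, with no arithmetic hypothesis.

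Comparison with a vector field, and the use of the parameter at which a point becomes periodic, are ideas from [BC]. The particular vector field is Buff's. The picture of a one-parameter family of small invariant sets comes from Pérez-Marco's hedgehogs and from [Ch].

## 2. An a priori bound from counting attracting cycles

Put
$$\mathbb H_y=\{\operatorname{Im}Z>y\},\qquad \Pi=\{|t-\tfrac14|<\tfrac12\},\qquad \Pi_0=\{|t-\tfrac14|\le\tfrac13\}.$$
The sign $\equiv$ denotes congruence modulo $\mathbb Z$. Fix an integer $D\ge1$. In §§2–4, the constants $C,c$ and all implied constants depend only on $D$.

**Definition.** An *admissible family* is a holomorphic map $F_t(Z)=Z+t+a(t,Z)$ on $\Pi\times\mathbb H_0$ such that:

* $a$ is 1-periodic in $Z$, and $|a(t,Z)|\le e^{-2\pi\operatorname{Im}Z}$;
* each induced map $F_t:\mathbb H_0/\mathbb Z\to\mathbb C/\mathbb Z$ has at most $D$ attracting cycles.

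**Example.** Let $f$ be as in Theorem B. After a Möbius change of coordinate, and complex conjugation if needed, we have $z_0=0$ and
$$f(z)=ze^{2\pi i(\alpha+a_0(z))},\qquad |a_0(z)|\le|z|\quad(|z|<1),$$
with $\alpha\in(0,\frac12)$ irrational. Then $F_t(Z)=Z+t+a_0(e^{2\pi iZ})$ lifts the rational map $e^{2\pi i(t-\alpha)}f$. By Fatou's theorem this family is admissible with $D=2\deg f-2$.

**Lemma 1.** *There is $y_*\ge5$, depending only on $D$, with the following property. For every admissible family there is a 1-periodic holomorphic function $\theta$ on $\mathbb H_3$, vanishing at $i\infty$, such that*
$$F_t(Z)-Z=(t-\theta(Z))\,u(t,Z),\qquad |u-1|\le\tfrac1{100}\quad(t\in\Pi_0). \tag{2}$$
*Moreover $\Theta(y)=\max_{\operatorname{Im}Z=y}|\theta|$ satisfies*
$$e^{-2\pi(D+1)s}\,\Theta(y)\le\Theta(y+s)\le e^{-2\pi s}\,\Theta(y)\qquad(y\ge y_*,\ s\ge0). \tag{3}$$

*Proof.* By Rouché's theorem, the equation $t+a(t,Z)=0$ has a unique solution $t=\theta(Z)$ in $|t|<1/12$. It is holomorphic and periodic, and $|\theta(Z)|\le e^{-2\pi\operatorname{Im}Z}$. Cauchy's estimate gives $|\partial_ta|\le6e^{-2\pi\operatorname{Im}Z}$ on $\Pi_0$, hence (2). The upper bound in (3) is the Schwarz lemma.

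A point $Z\in\mathbb H_4$ is fixed by $F_{\theta(Z)}$, with multiplier $1-\theta'(Z)u$. Since $|\theta'|\le e^{-6\pi}$ there, this fixed point is attracting whenever
$$\theta'(Z)\ne0\quad\text{and}\quad|\arg\theta'(Z)|\le\pi/4. \tag{4}$$

We may assume that $\theta$ is not identically zero. Then $\log\Theta$ is convex. Its negative right derivative $\nu(y)$ is nonincreasing and at least $2\pi$. Put $A=2\pi(D+2)$, let $\eta>0$ be small depending on $D$, and set $y_*=5+A(1+\eta)/(\pi\eta)$.

Starting from $y=y_*$, replace $y$ by $y-2A/\nu(y)$ as long as this multiplies $\nu$ by more than $1+\eta$. Summing a geometric series shows that all points considered are at least 5. As $\nu(5)<\infty$, the process stops. We obtain $y\le y_*$ and $\nu=\nu(y)$ such that the slope of $-\log\Theta$ lies in $[\nu,(1+\eta)\nu]$ on $[y-2A/\nu,y]$.

Let $Z_1$ maximize $|\theta|$ on the line $\operatorname{Im}Z=y-A/\nu$. The function
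$$g(\zeta)=e^{-i\zeta}\,\theta(Z_1+\zeta/\nu)/\theta(Z_1)$$
satisfies $g(0)=1$ and $|g|\le e^{\eta A}$ on $|\zeta|<A$. By normality and the maximum principle, $g$ is arbitrarily $C^1$-close to 1 on $|\zeta|\le A-1$ once $\eta$ is small.

Choose $\zeta_*\in[0,2\pi)$ with $i\theta(Z_1)e^{i\zeta_*}>0$, and put $t=\theta(Z_1)e^{i\zeta_*}$. By Rouché's theorem, $\theta$ takes the value $t$ at points $Z_1+\zeta_j/\nu$ with
$$|\zeta_j-\zeta_*-2\pi j|<\tfrac1{10},\qquad j=0,\dots,D.$$
At these points $\theta'=\nu\theta(Z_1)e^{i\zeta_j}(ig+g')$, so (4) holds. They are $D+1$ attracting fixed points of the single map $F_t$. Two of them must therefore differ by a nonzero integer, which gives $\nu\le2\pi D+\frac15$. Hence $\nu(y_*)\le2\pi(D+1)$, and (3) follows. ∎

## 3. The approximating flow

Fix an admissible family and an irrational $\alpha\in(0,\frac12)$. Put
$$F=F_\alpha,\quad T=1/\alpha,\quad v=F-\mathrm{id},\quad \xi=v\,\frac{\log(1+v')}{v'},\quad M(y)=\alpha+\Theta(y).$$
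On $\mathbb H_4$, the functions $v'$, $v''$, $\xi-\alpha$ and $\xi'$ are $O(e^{-2\pi\operatorname{Im}Z})$. Also $\xi=(\alpha-\theta)\tilde u$ with $|\tilde u-1|\le\frac1{10}$.

The maximum of $|\alpha-\theta|$ at height $y$ is at least $\alpha$ and at least $\Theta(y)-\alpha$. So for $y\ge y_*$,
$$\tfrac14M(y)\le\max_{\operatorname{Im}Z=y}|\xi|\le2M(y),\qquad M(y+1)\le M(y)\le CM(y+1). \tag{5}$$

Let $L\ge y_*+5$ be large and put $\varepsilon=e^{-2\pi L}$. **Constants never depend on $L$, on $\alpha$, or on the family.** We may assume $|\xi|\le0.6$ on $\mathbb H_L$.

Let $Z\in\mathbb H_L$ with $v(Z)\ne0$, and put $E=|v(Z)|e^{-2\pi\operatorname{Im}Z}$. For $0\le x\le1$, Taylor's formula gives
$$v(Z+xv)=v\cdot(1+xv'+O(E)),\qquad v'(Z+xv)=v'+O(E),$$
where $v,v'$ without argument are evaluated at $Z$. Therefore
$$\int_Z^{F(Z)}\frac{d\zeta}{\xi(\zeta)}=\frac{v'}{\log(1+v')}\int_0^1\frac{dx}{1+xv'}+O(E)=1+O(E). \tag{6}$$

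In the coordinate $z=e^{2\pi iZ}$, the field $\xi\partial_Z$ has a simple zero at 0, so it is locally linearizable. On some upper half-plane we thus have a solution of
$$\psi'=\xi\circ\psi,\qquad\psi(W+T)=\psi(W)+1,$$
with $\psi(W)=\alpha W+\text{const}+o(1)$ at $i\infty$.

Take the largest half-plane to which $\psi$ extends with values in $\mathbb H_L$. It is not all of $\mathbb C$, by Liouville's theorem, so we translate it to $\mathbb H_0$. Then $\inf\operatorname{Im}\psi=L$, since otherwise the complex flow of the bounded field $\xi$ would extend $\psi$ further.

By uniqueness for ODEs, $\psi$ omits the zeros of $\xi$, and $\psi(W_1)=\psi(W_2)$ would make $W_1-W_2$ a period of $\psi$. The asymptotics exclude nonzero periods. Hence $\psi$ is univalent and induces an injection $\mathbb H_0/T\mathbb Z\to\mathbb C/\mathbb Z$.

For $s>0$ define
$$h(s)=\min_x\operatorname{Im}\psi(x+is),\qquad I(s,y)=\{x\in[0,T):y\le\operatorname{Im}\psi(x+is)\le y+1\}.$$
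The function $h$ is $0.6$-Lipschitz, tends to infinity, and satisfies $h(s)\le L+0.6s$.

**Lemma 2.**

* (a) *On $\psi(\mathbb H_0)$ we have $|\xi(Z)|\ge cM(\operatorname{Im}Z)\ge c\alpha$.*
* (b) *For $y\ge L$ we have $|I(s,y)|\le C/M(y)$.*
* (c) *If $y=\operatorname{Im}\psi(x+is)$, then $M(y)\le Ce^{-2\pi(y-h(s))}M(h(s))$.*

*Proof.* (a) Otherwise there are data indexed by $j$, and points $Z_j=\psi_j(W_j)$, with $\xi_j(Z_j)/M_j\to0$. Here $M_j$ denotes the value of $M$ at $\operatorname{Im}Z_j$. By (5), a subsequence of the periodic functions $V_j(\zeta)=\xi_j(Z_j+\zeta)/M_j$ converges on $\mathbb H_{-2}$ to a nonzero function $V$ with $V(0)=0$.

Choose $r\in(0,1)$ with $V\ne0$ on $|\zeta|=r$. By Hurwitz's theorem, $V_j$ has a zero in $|\zeta|<r$ for large $j$. The map
$$\chi_j(w)=\psi_j(W_j+w/M_j)-Z_j$$
is univalent on $\mathbb H_0$. It solves $\chi_j'=V_j\circ\chi_j$ with $\chi_j(0)=0$, and it omits that zero.

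Let $s_j>0$ be the first time at which $|\chi_j(is_j)|=r$. Since $V(0)=0$, continuous dependence for ODEs gives $s_j\to\infty$. But $|\chi_j'(is_j)|$ is bounded below. By Koebe's quarter theorem, the image of $\chi_j$ then contains the disc $|\zeta|<r$ for large $j$. This is a contradiction.

(b) By (5), for small $c$ the set
$$\{x+is':x\in I(s,y),\ s<s'<s+c/M(y)\}$$
is mapped by $\psi$ into the band $y-1\le\operatorname{Im}Z\le y+2$. This band has area 3 in $\mathbb C/\mathbb Z$. The map is injective, and by (a) its Jacobian is at least $c'M(y)^2$. Comparing areas gives (b).

(c) We may assume $y\ge h(s)+1$. If $\Theta(y-1)\le\alpha/4$, then $|\operatorname{Im}\xi|\le\alpha/2$ on $\mathbb H_{y-1}$. The trajectory through $\psi(x+is)$ would then stay at height at least $y-\frac12$ for a full period $1/\alpha$, which is impossible. So $M(y)\le5\Theta(y-1)$, and (3) finishes the proof. ∎

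Summing (b) over the bands at heights $L,L+1,\dots$ gives
$$\int_0^T|\psi'(x+is)|\,e^{-2\pi\operatorname{Im}\psi(x+is)}\,dx\le C\varepsilon. \tag{7}$$

The closed trajectory at time-height $s$ has length at least 1 in the band $h(s)\le\operatorname{Im}Z\le h(s)+1$, because it either crosses this band or goes around the cylinder inside it. So for $\beta>1$, the integral of $|\psi'|^\beta$ over $I(s,h(s))$ is at least $c_\beta M(h(s))^{\beta-1}$. Together with (b) and (c), this gives, for integers $k\ge0$,
$$\int_{I(s,h(s)+k)}|\psi'(x+is)|^\beta dx\le C_\beta\,e^{-2\pi(\beta-1)k}\int_{I(s,h(s))}|\psi'(x+is)|^\beta dx. \tag{8}$$
This estimate will stop mass from collapsing onto the Cremer point.

## 4. Renormalization preserves admissibility

Throughout this section $L$ is large, depending only on $D$.

**Step 1: parameters.** Write $T=k+\sigma\hat\alpha$, with $k\ge2$ an integer, $\sigma=\pm1$ and $\hat\alpha\in(0,\frac12)$. For $\hat t\in\Pi$ define $t$ by $1/t=k+\sigma\hat t$, and put $\tau=t/\alpha$.

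Since $k=2$ forces $\sigma=1$, we have $\operatorname{Re}(1/t)>7/4$, and hence $t\in\Pi_0$. Also $|1/\tau-1|<\frac34\alpha<\frac38$. It follows that
$$|t-\alpha|\le\tfrac65\alpha^2,\qquad|\tau-1|\le\tfrac35,\qquad|\arg\tau|\le\arcsin\tfrac38.$$

**Step 2: the maps in the flow coordinate.** Let $Z=\psi(W)$. We have $F_t(Z)-F(Z)=(t-\alpha)(1+O(\varepsilon))$, so Lemma 2(a) gives $|F_t(Z)-Z|\le C|\xi(Z)|$.

If $\operatorname{Im}W$ exceeds a constant $C_0$, the quarter theorem shows that $\psi(\mathbb H_0)$ contains the closed disc of radius $C|\xi(Z)|$ about $Z$. On this disc $\xi=\xi(Z)(1+O(\varepsilon))$. Thus $G_t=\psi^{-1}F_t\psi$ is defined on $\mathbb H_{C_0}$ and commutes with translation by $T$. By (6),
$$G_t(W)-W=1+O(r(W))+\frac{t-\alpha}{\xi(Z)}(1+O(\varepsilon)),\qquad r=|\psi'|e^{-2\pi\operatorname{Im}\psi}. \tag{9}$$
Using $|\xi-\alpha|\le C\varepsilon$, $|\xi|\ge c\alpha$ and $|t-\alpha|\le C\alpha^2$, we get
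$$G_t(W)=W+\tau+O(\varepsilon).$$
The error tends to 0 at $i\infty$, by the asymptotics of $\psi$.

We claim that for $\operatorname{Im}W>C$ and $0\le j\le10T$,
$$|G_t^j(W)-W-j|\le C\big(\varepsilon+|t-\alpha|/\alpha^2\big). \tag{10}$$
Indeed, $\log r$ is 5-Lipschitz, so (7) gives $\sum_{0\le j\le10T}r(W+j)\le C\varepsilon$. If all earlier deviations are at most $C_1$, then (9) bounds the $j$-th deviation by
$$Ce^{5C_1}\varepsilon+C|t-\alpha|/\alpha^2.$$
The second term is bounded. Choose $C_1$ to exceed its bound by 1, and then take $L$ large. Induction proves (10).

**Step 3: a Fatou coordinate.** Multiply $G_t-\mathrm{id}-\tau$ by a fixed smooth function of $\operatorname{Im}W$ that is 0 below $C_0+1$ and 1 above $C_0+2$. This gives a diffeomorphism of $\mathbb C$, still denoted $G_t$. It commutes with translation by $T$ and is $O(\varepsilon)$-close in $C^1$ to translation by $\tau$. Each step increases the real part by between $\frac13$ and 2, with slope at most $\frac12$ in absolute value.

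Let $S_t$ be the closed fundamental strip between $i\mathbb R$ and $G_t(i\mathbb R)$. The map
$$H_t(x+iy)=(1-x)\,iy+xG_t(iy),\qquad0\le x\le1,$$
is a uniformly quasiconformal diffeomorphism onto $S_t$. Extend its Beltrami coefficient 1-periodically, and let $Q_t$ be the solution of the Beltrami equation fixing $0,1,\infty$. Then $Q_t$ commutes with translation by 1.

Put $\Phi_t=Q_tH_t^{-1}$ on $S_t$. Extend it to a homeomorphism of $\mathbb C$ by the equation $\Phi_t\circ G_t=\Phi_t+1$. It is holomorphic at every point whose orbit segment to $S_t$ stays in $\mathbb H_C$. In particular it is holomorphic on a cone $\{\operatorname{Im}W>C+|\operatorname{Re}W|\}$.

On this cone $\Phi_t$ is also holomorphic in $t$. Indeed, $H_t(\zeta)$ and $Q_t(\zeta)$ are holomorphic in $t$ by Ahlfors–Bers, and one takes difference quotients in $\Phi_t(H_t(\zeta))=Q_t(\zeta)$.

Applying Koebe's distortion theorem to the equation $\Phi_t(G_tW)-\Phi_t(W)=1$ gives
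$$\Phi_t'(W)=\frac{1+O(1/\operatorname{Im}W)}{G_t(W)-W}\qquad\text{for }\operatorname{Im}W>C+2|\operatorname{Re}W|. \tag{11}$$

**Step 4: the new family.** Define a homeomorphism $\mathcal R_t$ of $\mathbb C$, commuting with translation by 1, by
$$\mathcal R_t(\Phi_t(W))=\Phi_t(W-T)+k=\Phi_t(G_t^k(W)-T). \tag{12}$$
Let $C_2$ be a large constant. For $W\in S_t\cap\mathbb H_{C_2}$, estimate (10) gives $G_t^k(W)-T=W+O(1)$. So near $\Phi_t(W)$ the map $\mathcal R_t$ is jointly holomorphic, and (11) gives $|\mathcal R_t-\mathrm{id}|\le C$. At $i\infty$ its displacement tends to
$$(k\tau-T)/\tau=-\sigma\hat t.$$

By compactness of normalized quasiconformal maps, $\operatorname{Im}\Phi_t\le C$ on $S_t\setminus\mathbb H_{C_2}$. Subtract a sufficiently large constant multiple of $i$ from $\Phi_t$. The Schwarz lemma then gives
$$|\mathcal R_t(Z)-Z+\sigma\hat t|\le e^{-2\pi\operatorname{Im}Z}\quad\text{on }\mathbb H_0,$$
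and every point of $S_t$ that $\Phi_t$ maps into $\mathbb H_0$ lies in $\mathbb H_{C_2}$.

Consider an attracting cycle of $\mathcal R_t$ in $\mathbb H_0/\mathbb Z$, say $\mathcal R_t^n(Z)=Z+l$. By (12),
$$\mathcal R_t^n-l=\Phi_t\circ(G_t^{nk-l}-nT)\circ\Phi_t^{-1}.$$
Here $nk-l>0$, because $G_t$ moves points to the right. So $\Phi_t^{-1}(Z+\mathbb Z)$ projects to an attracting cycle of $G_t$ in $\mathbb C/T\mathbb Z$. By (12) again, distinct cycles give distinct cycles.

This orbit meets each strip $S_t+jT$ above height $C_2$. By (10) it stays in the region where $G_t=\psi^{-1}F_t\psi$. Since $\psi$ is injective on the cylinder, we obtain distinct attracting cycles of $F_t$. Hence $\mathcal R_t$ has at most $D$ attracting cycles in $\mathbb H_0/\mathbb Z$.

If $\sigma=-1$, put $\hat F_{\hat t}=\mathcal R_t$. If $\sigma=1$, conjugate by $Z\mapsto-\bar Z$ and replace $\hat t$ by its complex conjugate. In both cases **$\hat F_{\hat t}$ is admissible with the same $D$.**

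**Step 5: the base parameter.** Take $t=\alpha$ and drop the subscript. If $\sigma=1$, incorporate the reflection into $\Phi$ and $\mathcal R$, and let $|\Phi'|$ denote the norm of the derivative. The fibres of $\Phi$ modulo $\mathbb Z$ are the $G$-orbits, and
$$\Phi(W-T)\equiv\mathcal R(\Phi(W)),\qquad \mathcal R=\hat F_{\hat\alpha}\ \text{ on }\mathbb H_0. \tag{13}$$

By (11), above a constant height the function $s\mapsto\operatorname{Im}\Phi(is)$ has derivative $1+O(\varepsilon+1/s)$. Its value at that height is bounded. Its inverse $s(y)$ is therefore defined for $y\ge L$. This inverse is $1.1$-Lipschitz, increases to infinity, and satisfies $L/3\le s(L)\le3L$.

Put $\mathcal C=\overline{\mathbb H}_L/\mathbb Z$. For $\hat Z\in\mathcal C$ let
$$\mathcal W(\hat Z)=\{W:\Phi(W)\equiv\hat Z,\ 0\le\operatorname{Re}W\le T+1\}.$$
This is a segment of a $G$-orbit starting in $S$. By (10) and Cauchy's estimate, $G^j(W)=W+j+O(\varepsilon)$ and $(G^j)'=1+O(\varepsilon)$ along it. With (11), we get for all $W\in\mathcal W(\hat Z)$:
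$$|\operatorname{Im}W-s(\operatorname{Im}\hat Z)|\le C,\qquad|\Phi'(W)|=1+O(1/L),\qquad G(W)=W+1+O(\varepsilon). \tag{14}$$

Finally put $g=h\circ s$. Then
$$g\text{ is }\tfrac23\text{-Lipschitz},\qquad g(L)\le3L,\qquad g(y)\to\infty\ \text{ as }y\to\infty. \tag{15}$$

## 5. Proof of Theorem B

Fix $\beta>1$. Constants may now also depend on $\beta$. Take $L$ large depending on $D$, $\beta$, $f$ and $U$. Start with the family in the Example and iterate §4 with this same $L$.

From now on, subscripts denote levels, as in $F_n,T_n,\psi_n,\Phi_n,\mathcal W_n,s_n,g_n$. The map $F_0$ lifts $f$.

### 5.1 Paths

A *path* is a sequence $(Z_n)_{n\ge0}$ in $\mathcal C$ such that $Z_n\equiv\psi_n(W_n)$ for some $W_n\in\mathcal W_n(Z_{n+1})$. For each $n$, this is a closed condition on $(Z_n,Z_{n+1})$.

**Lemma 3.** *Two paths with $Z_0=Z_0'$ satisfy $|\operatorname{Im}Z_n-\operatorname{Im}Z_n'|\le1$ for all $n$.*

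*Proof.* It suffices to show that one of $Z_n,Z_n'$ is the image of the other under $F_n^j$ for some $0\le j\le2$. Suppose inductively that $Z_n'=F_n^j(Z_n)$. Injectivity of $\psi_n$ gives $W_n'=G_n^j(W_n)-lT_n$ with $l\in\mathbb Z$. Comparing real parts gives $|l|T_n\le T_n+3.1$. As $T_n>2$, we get $|l|\le2$. By (13), $Z_{n+1}'=\mathcal R_n^l(Z_{n+1})$. ∎

### 5.2 Weights

Put $\rho_n=|\psi_n'|^\beta/|\Phi_n'|^\beta$. For $a\in[0,1]$ define operators on measures by
$$\mathcal L_n^a\delta_{\hat Z}=\sum_{\substack{W\in\mathcal W_n(\hat Z)\\ a\le\operatorname{Re}W<a+T_n}}\rho_n(W)\,\delta_{\psi_n(W)},\qquad\mathcal L_n=\int_0^1\mathcal L_n^a\,da.$$
Thus
$$\mathcal L_n\delta_{\hat Z}=\sum_{W\in\mathcal W_n(\hat Z)}b_n(\operatorname{Re}W)\rho_n(W)\,\delta_{\psi_n(W)},\qquad b_n(x)=\big|[x-1,x]\cap[0,T_n]\big|.$$
This measure lives on $\mathcal C$. It depends continuously on $\hat Z$, because $b_n$ vanishes at $0$ and $T_n+1$.

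Let $w_n(Z)$ be the mass of $\mathcal L_0\cdots\mathcal L_{n-1}\delta_Z$, with $w_0=1$. Define weakly continuous probability kernels by
$$P_n(\hat Z)=\frac{w_n\cdot\mathcal L_n\delta_{\hat Z}}{w_{n+1}(\hat Z)},\qquad \pi_n(Z)=\frac{\mathcal L_0\cdots\mathcal L_{n-1}\delta_Z}{w_n(Z)}.$$
If one starts at $Z$ on level $n$ and applies $P_{n-1},\dots,P_0$, the resulting law on level 0 is $\pi_n(Z)$.

A *weighted segment* for a map $F$ is a measure of the form
$$\text{const}\cdot\sum_{0\le j<N}|(F^j)'(Z)|^\beta\,\delta_{F^j(Z)}.$$

**Lemma 4.**

* (a) *Each measure $\mathcal L_0^{a_0}\cdots\mathcal L_{n-1}^{a_{n-1}}\delta_Z$ is a weighted segment for $F_0$. Each of its terms has weight at most $(2/3)^nw_n(Z)$.*
* (b) *The mean of $|\operatorname{Im}Z-g_n(\operatorname{Im}\hat Z)|$, for $Z$ distributed according to $P_n(\hat Z)$, is at most $C(1.03)^n$.*

*Proof.* We first show that $\mathcal L_n^a$ sends a weighted segment for $F_{n+1}$ in $\mathcal C$ to a weighted segment for $F_n$. Let the given points be $\hat Z_j=F_{n+1}^j(\hat Z_0)$, for $0\le j<N$. Translate each $W$ that contributes to $\mathcal L_n^a\delta_{\hat Z_j}$ to $\tilde W=W+jT_n$.

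By (13), the points $\tilde W$ are exactly the points of the $G_n$-orbit $\Phi_n^{-1}(\hat Z_0+\mathbb Z)$ with real part in $[a,a+NT_n)$. Differentiating (13) shows that their weights are a common constant times $\rho_n(\tilde W)$. Since
$$\rho_n\circ G_n=|F_n'\circ\psi_n|^\beta\rho_n,$$
they form a weighted segment.

To estimate the weights, define functions $\omega_n$ on $[L,\infty)$ by $\omega_0=1$ and
$$q_n=|\psi_n'|^\beta\,\omega_n(\operatorname{Im}\psi_n),\qquad\omega_{n+1}(y)=\int_0^{T_n}q_n(x+is_n(y))\,dx.$$
The function $q_n$ is $T_n$-periodic. We have $|\psi_n''/\psi_n'|\le C\varepsilon$ and $|\psi_n'|\le0.6$. So if $\log\omega_n$ is $(1/L)$-Lipschitz, then $\log q_n$ is $(0.7/L)$-Lipschitz, and $\log\omega_{n+1}$ is again $(1/L)$-Lipschitz. By induction these bounds hold for all $n$.

Fix $\hat Z$, and put $y=\operatorname{Im}\hat Z$ and $s=s_n(y)$. By (14), for $W\in\mathcal W_n(\hat Z)$ and $|x-\operatorname{Re}W|\le1$,
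$$\rho_n(W)\,\omega_n(\operatorname{Im}\psi_n(W))=(1+O(1/L))\,q_n(x+is). \tag{16}$$
We draw three conclusions.

First, the intervals $[\operatorname{Re}W-1,\operatorname{Re}W]\cap[0,T_n]$ tile $[0,T_n]$, except for gaps and overlaps of length $O(\varepsilon)$ per unit interval. Integrating (16) over them and summing gives
$$\int\omega_n(\operatorname{Im}Z)\,d(\mathcal L_n\delta_{\hat Z})=(1+O(1/L))\,\omega_{n+1}(y).$$
For large $L$, induction yields
$$1.01^{-n}\le w_n(Z)/\omega_n(\operatorname{Im}Z)\le1.01^n. \tag{17}$$

Second, since $T_n>2$, the left side of (16) is at most $0.6\,\omega_{n+1}(y)$. By telescoping, each term in (a) has weight at most
$$0.6^n\omega_n(\operatorname{Im}Z)\le(2/3)^nw_n(Z).$$
This proves (a).

Third, since $g_n(y)=h_n(s)$, the same tiling gives
$$\int|\operatorname{Im}Z-g_n(y)|\,\omega_n(\operatorname{Im}Z)\,d(\mathcal L_n\delta_{\hat Z})\le C\int_0^{T_n}\big(1+\operatorname{Im}\psi_n(x+is)-h_n(s)\big)\,q_n(x+is)\,dx.$$
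By (8) and the Lipschitz bound on $\log\omega_n$, the right side is at most
$$C\sum_{k\ge0}(k+2)\,e^{(k+1)/L}e^{-2\pi(\beta-1)k}\,\omega_{n+1}(y)\le C\,\omega_{n+1}(y).$$
Together with (17), this proves (b). ∎

### 5.3 The measures

Let $y\ge7L$. By (15) we can choose $y=y_0\le y_1\le\cdots$ with $g_n(y_{n+1})=y_n$. Indeed, a solution $y_{n+1}\ge L$ exists, and it satisfies $y_{n+1}\ge L+\frac32(y_n-3L)\ge y_n$. For two starting values $y,y'$ we have
$$|y_n-y_n'|\ge(3/2)^n|y-y'|. \tag{18}$$

For each $N$, put $Z_n=iy_n$ for $n\ge N$. Choose $Z_{N-1},\dots,Z_0$ at random using $P_{N-1},\dots,P_0$. By (15) and Lemma 4(b), the numbers $d_n=\mathbb E|\operatorname{Im}Z_n-y_n|$ satisfy
$$d_n\le\tfrac23d_{n+1}+C(1.03)^n.$$
Since $d_N=0$, we get, uniformly in $N$,
$$\mathbb E|\operatorname{Im}Z_n-y_n|\le C(1.03)^n. \tag{19}$$

The laws of these sequences on $\mathcal C^{\mathbb N}$ are therefore tight. Take a weak limit along a subsequence $N\to\infty$. The limit is carried by paths and satisfies (19). Let $\lambda_n$ be its $n$-th marginal and put $\mu_y=\lambda_0$. Continuity of the kernels gives
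$$\mu_y=\int\pi_n(Z)\,d\lambda_n(Z)\qquad\text{for every }n. \tag{20}$$

**Conformality.** Let $\phi$ be bounded and continuous. The integral of $(\phi\circ F_0)|F_0'|^\beta-\phi$ against a weighted segment telescopes to two end terms. By Lemma 4(a), its integral against $\pi_N(iy_N)$ is $O((2/3)^N\|\phi\|_\infty)$. Hence
$$\int(\phi\circ F_0)\,|F_0'|^\beta\,d\mu_y=\int\phi\,d\mu_y. \tag{21}$$

**Mutual singularity.** Let $X_y$ be the set of initial points of paths with $|\operatorname{Im}Z_n-y_n|=O((5/4)^n)$. This set is $\sigma$-compact. By (19) and the Borel–Cantelli lemma, $\mu_y(X_y)=1$. By Lemma 3 and (18), the sets $X_y$ are pairwise disjoint.

**Non-atomic ergodic components.** Pass to the coordinate $z=e^{2\pi iZ}$, and let $K_y\subset\{|z|\le\varepsilon\}$ be the support of $\mu_y$. The map $f$ is injective on this disc, and $|F_0'|=|zf'(z)/f(z)|$ extends to a positive continuous function on it. By (21), $f$ is a homeomorphism of $K_y$.

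For $B<\infty$ put
$$A_B=\Big\{z\in K_y:\sum_{j\in\mathbb Z}|(F_0^j)'(z)|^\beta\le B\Big\}.$$
Formula (20) expresses $\mu_y$ as an average of weighted segments, almost all of which lie in $K_y$. After division by $w_n$, all their weights are at most $(2/3)^n$. Such a segment that meets $A_B$ has total mass at most $B(2/3)^n$. Letting $n\to\infty$ gives $\mu_y(A_B)=0$.

There are only countably many periodic points. After discarding countably many values of $y$, we may therefore assume that $\mu_y$ gives them zero mass.

The probability measures on $K_y$ satisfying (21) form a compact convex metrizable set. Its extreme points are ergodic, since restriction to an invariant set preserves (21). By Choquet's theorem, $\mu_y$ is an average of extreme points. So some extreme point $\nu_y$ gives full mass to $X_y$, and zero mass to $\bigcup_BA_B$ and to the periodic points.

A non-periodic atom of $\nu_y$ would lie in some $A_B$, by (21) and finiteness of the mass. So $\nu_y$ is non-atomic.

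Finally, multiply $\nu_y$ by the $\beta$-th power of the ratio of the spherical metric to $|dZ|$, and normalize. This ratio is bounded, and positive away from 0. By the chain rule, (21) becomes (1) on the support.

**The supports lie in $J(f)$.** We may assume that $\{|z|\le\varepsilon\}$ contains no attracting, parabolic or Siegel periodic point. Suppose a Fatou orbit stays in this disc. By Sullivan's theorem and the classification of Fatou components, it lands on a periodic invariant curve in a rotation domain, and all images of that curve lie in the disc. By the maximum principle, the interior of the curve lies in the Fatou set. The rotation domain is then a Siegel disc whose centre lies in our disc, a contradiction.

This proves Theorem B. ∎

## 6. Proof of Theorem C

The following Poincaré series estimate is of a standard kind; compare [AL]. Put
$$\Sigma_\beta(z)=\sum_{n\ge0}\ \sum_{R^n(x)=z}|(R^n)'(x)|^{-\beta}.$$

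**Lemma 5.** *Let $p\in J\setminus P$. Suppose that $\beta>\delta=\delta(R)$, or that $\beta=2$ and $J\ne\hat{\mathbb C}$. Then $\Sigma_\beta$ is bounded near $p$.*

*Proof.* Take a disc about $p$ that avoids $P$ and some cycle of period at least 3. On it, all inverse branches of all iterates are univalent and form a normal family. Since $p\in J$, their limits as $n\to\infty$ are constant.

On a smaller disc $B$ the branches have uniformly bounded distortion. It therefore suffices to prove that $\Sigma_\beta$ is finite at one point of $B$. Moreover, there are $c>0$ and $n_0$ such that, whenever $R^n(x)\in B$, we have $|(R^n)'(x)|\ge c$, and $|(R^n)'(x)|\ge2$ if $n\ge n_0$. Grouping visits to $B$ in blocks of $n_0$ shows that the derivative at the $j$-th visit is at least $c'2^{j/n_0}$.

Suppose $\beta>\delta$, and let $m_0$ be a $\delta$-conformal measure. Then $m_0(B)>0$, because images of null sets are null and some image of $B$ contains $J$. By (1),
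$$\int_B\Sigma_\beta\,dm_0=\int\sum_{n:\,R^n(x)\in B}|(R^n)'(x)|^{\delta-\beta}\,dm_0(x)<\infty.$$

Now suppose $\beta=2$ and $J\ne\hat{\mathbb C}$. Then $B$ contains a small disc $E$ with $R^n(E)\cap E=\emptyset$ for all $n\ge1$. One can centre $E$ at a non-periodic point of an attracting or parabolic basin, or at a point of a strictly preperiodic Fatou component. The sets $R^{-n}(E)$ are disjoint, so
$$\int_E\Sigma_2\,d\mathrm{area}=\sum_n\mathrm{area}(R^{-n}E)<\infty.\qquad∎$$

Let $\ell$ be the period of $\mathcal O$. Choose a neighbourhood $V$ of $\mathcal O$ on which $R$ is injective. By (H) and Lemma 5, the functions $|R'|^{-\beta}$ and $\Sigma_\beta$ are bounded on a neighbourhood $V'$ of $R^{-1}(\mathcal O)\setminus\mathcal O$.

Apply Theorem B to $R^\ell$, in a very small neighbourhood of a point of $\mathcal O$. For each resulting measure $\mu$, with support $K$, put
$$\hat\mu=\sum_{j=0}^{\ell-1}(R^j)_*\big(|(R^j)'|^\beta\mu\big),\qquad\hat K=\bigsqcup_{j=0}^{\ell-1}R^j(K).$$
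Then $R:\hat K\to\hat K$ is a homeomorphism. The measure $\hat\mu$ is finite, non-atomic and ergodic, and satisfies (1) on $\hat K$. We may assume $\hat K\subset V$ and $R^{-1}(\hat K)\subset V\cup V'$. It follows that $R^{-1}(\hat K)\setminus\hat K\subset V'$.

For $x\in Y=\bigcup_{n\ge0}R^{-n}(\hat K)$, let $n(x)\ge0$ be the first entry time into $\hat K$. Define
$$m=\int_{\hat K}\ \sum_{x\in Y:\,R^{n(x)}(x)=z}|(R^{n(x)})'(x)|^{-\beta}\,\delta_x\ d\hat\mu(z).$$
The mass of the inner sum is
$$1+\sum_{x\in R^{-1}(z)\setminus\hat K}|R'(x)|^{-\beta}\,\Sigma_\beta(x),$$
which is bounded. So $m$ is a finite non-atomic measure on $J$.

Identity (1) holds on $\hat K$ by construction, and on $Y\setminus\hat K$ by the chain rule. Off the completely invariant set $Y$, both sides vanish. The measure $m$ is ergodic, because a completely invariant set is $m$-null exactly when its intersection with $\hat K$ is $\hat\mu$-null.

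Two different measures $\hat\mu,\hat\mu'$ are carried by disjoint Borel sets $X,X'$. Replacing $X$ by $\bigcap_{n\ge0}R^{-n}(X)$, and likewise $X'$, makes them forward invariant. Then $\bigcup_nR^{-n}(X)$ and $\bigcup_nR^{-n}(X')$ are disjoint, and they carry $m$ and $m'$. Normalizing the measures completes the proof. ∎

## 7. Proof of Theorem A

Write $R(z)=z^2+c$, and let $\mathcal O$ be the Cremer cycle, of period $\ell$.

**Part 1.** The Julia set is connected, so the measure of maximal entropy has dimension 1 (Manning). Hence $\delta(R)\ge1$. By Theorem C it remains to check (H).

By Douady–Hubbard tuning, $R^\ell$ has a quadratic-like restriction about 0 whose connected filled Julia set contains a point $z_0\in\mathcal O$. It contains no other point of $\mathcal O$, because a quadratic-like map has at most one indifferent cycle.

Let $P_0$ be the closure of the $R^\ell$-orbit of 0. After straightening, Fatou's theorem gives $z_0\in P_0$, and the mother hedgehog theorem shows that $R^\ell$ is injective on $P_0$.

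Let $x\in P$ with $R(x)\in\mathcal O$. Write $x=R^j(x_0)$ with $x_0\in P_0$ and $0\le j<\ell$. Then $R^\ell(x_0)\in\mathcal O\cap P_0=\{z_0\}$. Injectivity gives $x_0=z_0$, so $x\in\mathcal O$. This proves (H).

**Part 2.** Let $E:C_r^*(G_J)\to C(J)$ be the canonical expectation. By [Th], the map $m\mapsto m\circ E$ is a bijection from the non-atomic $\beta$-conformal measures onto the $\beta$-KMS states whose associated measure is non-atomic.

Let $m$ be one of the measures in part 1. If $m\circ E$ is the average of two KMS states, their measures are dominated by $2m$. They are thus non-atomic and conformal, so their densities with respect to $m$ are $R$-invariant. By ergodicity both measures equal $m$. Hence $m\circ E$ is extremal. A homomorphism $G_J\to\mathbb T$ equals 1 on units, so its automorphism preserves $E$ and fixes the state.

The set of inverse temperatures of a flow on a unital $C^*$-algebra is closed. So KMS states exist for all $\beta\ge\delta(R)$.

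Conversely, let $m$ be the measure of a $\beta$-KMS state, with $\beta>0$. By [Th], it transforms with exponent $\beta$ under $z\mapsto-z$ and under all univalent inverse branches. The critical orbit is infinite, so for every $x$ at least one of $x,-x$ lies outside the forward orbit of $c$. The support of $m$ therefore contains a point whose backward orbit avoids the critical point. It contains that whole backward orbit, and so equals $J$.

If $\Lambda\subset J$ is a hyperbolic set, pulling back discs of a fixed size gives $m(B(x,r))\ge\text{const}\cdot r^\beta$ for $x\in\Lambda$ and small $r$. Hence $\dim_H\Lambda\le\beta$. Taking the supremum over $\Lambda$ gives $\delta(R)\le\beta$.

**Part 3.** Shishikura [Sh, Theorem 2] proved the following. Given $p/q$ and $\eta>0$, the hyperbolic dimension of $e^{2\pi i\alpha}z+z^2$ exceeds $2-\eta$ whenever
$$q\alpha=p+\cfrac1{a_1+\cfrac1{a_2+x}},\qquad0\le x<1,$$
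with $a_1,a_2$ sufficiently large integers. Thus $\delta>2-\eta$ on a dense open set of $\alpha$, and $\delta=2$ on a residual set. By Cremer's theorem, 0 is a Cremer point for a residual set of $\alpha$. On the intersection of these two sets, part 1 applies to every $\beta\ge2=\delta$. ∎

## References

Bibliographic details are given from memory.

* [AC] A. Avila, D. Cheraghi, *Statistical properties of quadratic polynomials with a neutral fixed point*, J. Eur. Math. Soc. 20 (2018).
* [AL] A. Avila, M. Lyubich, *Hausdorff dimension and conformal measures of Feigenbaum Julia sets*, J. Amer. Math. Soc. 21 (2008).
* [BC] X. Buff, A. Chéritat, *Quadratic Julia sets with positive area*, Ann. of Math. 176 (2012).
* [Ch] D. Cheraghi, *Topology of irrationally indifferent attractors*, arXiv:1706.02678.
* [DL] D. Dudko, M. Lyubich, *Uniform a priori bounds for neutral renormalization*, arXiv:2210.09280.
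* [DMNU] M. Denker, R. D. Mauldin, Z. Nitecki, M. Urbański, *Conformal measures for rational functions revisited*, Fund. Math. 157 (1998).
* [GS] J. Graczyk, S. Smirnov, *Non-uniform hyperbolicity in complex dynamics*, Invent. Math. 175 (2009).
* [Mc] C. McMullen, *Hausdorff dimension and conformal dynamics II*, Comment. Math. Helv. 75 (2000).
* [Pr] E. Prado, *Ergodicity of conformal measures for unimodal polynomials*, Conform. Geom. Dyn. 2 (1998).
* [PU] F. Przytycki, M. Urbański, *Conformal Fractals: Ergodic Theory Methods*, Cambridge Univ. Press, 2010.
* [Sh] M. Shishikura, *The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets*, Ann. of Math. 147 (1998).
* [Su] D. Sullivan, *Conformal dynamical systems*, Lecture Notes in Math. 1007 (1983).
* [Th] K. Thomsen, *KMS states and conformal measures*, Comm. Math. Phys. 316 (2012).
* [Yo] J.-C. Yoccoz, *Théorème de Siegel, nombres de Bruno et polynômes quadratiques*, Astérisque 231 (1995).
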